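\documentclass[11pt]{amsart}
\usepackage{amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title{Averaging and the Gromov norm of geometric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Su\'arez-Serrato and Zhang that the closed geometric $4$-manifolds of positive Gromov norm are exactly those modeled on $\mathbb H^4$, $\mathbb H^2(\mathbb C)$ or $\mathbb H^2\times \mathbb H^2$. One averaging formula treats the ten other contractible geometries together. It needs no structure theory of lattices, and no earlier vanishing theorem. We also give a short proof that Zhang's Kodaira dimension of $3$-manifolds is monotone under maps of non-zero degree.
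\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
The Kodaira dimension sorts complex manifolds into a few broad classes. In \cite{Z}, Zhang sorts Thurston's geometries in the same way. In dimension three this produces an invariant $\kappa^t\in\{-\infty,0,1\}$, which he shows to have the following property.

\begin{theorem}\label{three}
If a $3$-manifold $M$ maps to a $3$-manifold $N$ with non-zero degree, then $\kappa^t(M)\ge \kappa^t(N)$.
\end{theorem}

The proof in \cite{Z} studies cyclic subgroups of free products and uses the Gromov norm. Neofytidis \cite{Neo} gives another, based on the ordering of $3$-manifolds in \cite{Wang, KN}. In Section \ref{sec3} we observe that, after the standard reduction to prime summands, it is enough to know that solvability and cyclicity pass to quotient groups.

Our main subject is dimension four. The {\it Gromov norm} $\|M\|$ is the infimum of $|z|_1=\sum |a_j|$ over the real singular cycles $z=\sum a_j\tau_j$ in the fundamental class \cite{Gro}. Among the nineteen geometries of Filipkiewicz \cite{Fil}, it singles out the three to which Zhang assigns the top Kodaira dimension.

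\begin{theorem}\label{main}
Let $M$ be a closed $4$-manifold modeled on a geometry $X$. Then $\|M\|>0$ if and only if $X$ is $\mathbb H^4$, $\mathbb H^2(\mathbb C)$ or $\mathbb H^2\times \mathbb H^2$.
\end{theorem}

The known proofs of vanishing first determine the structure of $M$ and then quote a vanishing theorem. Su\'arez-Serrato \cite{SS}, who first obtained the result, constructs $\mathcal F$-structures, to which \cite{PP} applies. Zhang \cite{Z} analyzes the discrete isometry groups of $\mathbb H^3\times \mathbb E$, $\mathbb H^2\times \mathbb E^2$ and $\widetilde{SL_2}\times \mathbb E$ one at a time, and uses the theorems of Yano \cite{Yano} on circle actions and of Gromov \cite{Gro} on amenable groups. How \cite{How} has a uniform proof in all dimensions. She fibers a finite cover of $M$ by means of the Bieberbach--Auslander--Wang theorem and Selberg's lemma, and quotes the vanishing theorem for bundles whose fiber has amenable fundamental group. One can also reduce to one example per geometry, at the price of the proportionality principle \cite{Gro, ThN}.

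We need neither step. If the isometry group of a contractible geometry is not semisimple, we average a partition of unity over a large part of an abelian normal subgroup. One derivative becomes small and the others stay bounded. This gives explicit fundamental cycles of arbitrarily small norm (Proposition \ref{vanish}). Beyond the list of geometries, the whole proof of Theorem \ref{main} uses only textbook topology, Lie theory and Riemannian geometry.

The ingredients have a history. Lemma \ref{smoothing} is a form of Gromov's smoothing inequality \cite{Gro} (see also \cite{BK}). We prove it directly on chains, with the classical formula that compares \v Cech and de Rham cohomology \cite[\S 9]{BT}; related forms appear in \cite{Nos}. Averaging over an amenable normal subgroup of $\pi_1(M)$ goes back to Gromov, and L\"oh \cite{Loh} carries it out on chains. Our point is to average in the Lie group instead, so that we never ask whether the subgroup meets $\pi_1(M)$. For positivity we claim nothing new: we use Thurston's straightening \cite{ThN, IY} and Gromov's estimate for cup products, and include the proofs.

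Throughout, $M$ and $N$ are closed, connected and oriented. A non-orientable manifold is to be replaced by its orientation cover.

\section{Kodaira dimension in dimension three}\label{sec3}
\subsection{The definition and fundamental groups}
The eight geometries are assigned the following values:
$$\begin{array}{rl}
-\infty: & S^3,\ S^2\times \mathbb E;\\
0: & \mathbb E^3,\ Nil,\ Sol;\\
1: & \mathbb H^2\times \mathbb E,\ \widetilde{SL_2},\ \mathbb H^3.
\end{array}$$

\begin{definition}[\cite{Z}]
Split $M^3$ into prime summands, and split these into geometric pieces of finite volume. Then $\kappa^t(M)$ is the largest value of a piece.
\end{definition}

We use the following standard facts; see \cite{Scott} and \cite[\S 4.7]{ThB}. The pieces are $\pi_1$-injective. A piece of value $-\infty$ or $0$ is closed. The fundamental group of a piece is virtually cyclic (possibly finite) for the value $-\infty$, is virtually solvable and contains $\mathbb Z^2$ for the value $0$, and contains a free group of rank two for the value $1$.

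For a group $\pi$, put $\kappa(\pi)=-\infty$ if it is virtually cyclic, $\kappa(\pi)=0$ if it is virtually solvable but not virtually cyclic, and $\kappa(\pi)=1$ otherwise. This number does not increase under quotients, and is unchanged on subgroups of finite index. A prime manifold $P$ either has a piece of value $1$ or is a single closed piece. Hence
\begin{equation}\label{prime}
\kappa^t(P)=\kappa(\pi_1(P)).
\end{equation}

\subsection{Maps of non-zero degree}
\begin{proof}[Proof of Theorem \ref{three}]
We may assume $\kappa^t(N)\ge 0$. Choose a prime summand $P$ of $N$ with $\kappa^t(P)=\kappa^t(N)$. Collapsing the other summands, we get a map $f:M\to P$ of non-zero degree. As $P\ne S^2\times S^1$, it is irreducible, and $\pi_2(P)=0$ by the sphere theorem.

Cut $M$ along the spheres of its prime decomposition $M_1\#\cdots\# M_r$. Extend $f$ from each sphere over a ball, and use the same extension on both sides. This gives maps $f_i:M_i\to P$. The two copies of each ball have opposite orientations, so $\sum\deg f_i=\deg f$, and some $f_i$ has non-zero degree. The image of $\pi_1(M_i)$ then has finite index in $\pi_1(P)$, since otherwise $f_i$ would lift to a non-compact cover. By \eqref{prime},
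\[\kappa^t(M)\ge \kappa(\pi_1(M_i))\ge \kappa(\pi_1(P))=\kappa^t(N).\qedhere\]
\end{proof}

\section{Gromov norm of geometric $4$-manifolds}
\subsection{The nineteen geometries}
A geometry consists of a simply connected Riemannian manifold $X$ and a Lie group $G$ acting on it effectively, transitively and isometrically, with compact stabilizers. A manifold modeled on it is a quotient $M=X/\Gamma$, where $\Gamma\subset G$ is discrete and acts freely.

Pushing cycles forward gives $\|M\|\ge|\deg f|\,\|N\|$ for any $f:M\to N$. Thus a manifold with a self-map of degree at least two has norm zero. For a finite covering equality holds, as one sees by replacing each simplex by the sum of its lifts. Since $X$ is connected and the stabilizers are compact, $G$ has finitely many components. So we may pass to a finite cover of $M$, and {\it from now on we replace $G$ by its identity component}.

We arrange the list of maximal $4$-dimensional geometries \cite{Fil, Wall} in three families:
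$$\begin{array}{rl}
\mathrm{(A)} & \mathbb H^4,\ \mathbb H^2(\mathbb C),\ \mathbb H^2\times \mathbb H^2;\\[2pt]
\mathrm{(B)} & \mathbb E^4,\ \mathbb H^2\times \mathbb E^2,\ \mathbb H^3\times \mathbb E,\ \widetilde{SL_2}\times \mathbb E,\ Nil^3\times \mathbb E,\\
 & Nil^4,\ Sol^4_{m,n},\ Sol^4_0,\ Sol^4_1,\ F^4;\\[2pt]
\mathrm{(C)} & S^4,\ \mathbb P^2(\mathbb C),\ S^2\times S^2,\ S^3\times \mathbb E,\ S^2\times \mathbb E^2,\ S^2\times \mathbb H^2.
\end{array}$$
Here $Sol^4_{m,n}$ includes $Sol^3\times\mathbb E$. In (A) and (B) the space $X$ is contractible.

In (B), the Lie algebra $\mathfrak g$ of $G$ has a nonzero abelian ideal. For the first five geometries, take the translations of the Euclidean factor. For the next four, $G$ is solvable (it is $X$ itself, or $X\rtimes SO(2)$ for $Sol_0^4$), and we take the last nonzero term of the derived series. For $F^4$, take $\mathbb R^2$ in $G=\mathbb R^2\rtimes SL(2,\mathbb R)$.

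Both directions of the proof replace a fundamental cycle by a better one. Write $C_*$ for real singular chains and $C_*^\infty$ for smooth ones; they have the same homology.

\begin{lemma}\label{chain}
Let $M=X/\Gamma$ with $X$ contractible. Let $\Phi$ be a $\Gamma$-equivariant chain map from $C_*(X)$ or $C_*^\infty(X)$ to $C_*(X)$ which preserves the sum of the coefficients of $0$-chains. Then the induced map on chains of $M$ takes each cycle to a homologous cycle.
\end{lemma}
\begin{proof}
These complexes are free resolutions of $\mathbb R$ over $\mathbb R\Gamma$. Hence $\Phi$ is equivariantly chain homotopic to the inclusion, and the homotopy descends to $M$.
\end{proof}

The volume of a smooth simplex is always counted with multiplicity.

\subsection{Averaging a partition of unity}
In this subsection $X$ is contractible, of any dimension $n$, and $M=X/\Gamma$. By a {\it partition} we mean a $\Gamma$-equivariant map
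$$F:X\to\mathbb R\Gamma,\qquad F(x)=\sum_{\gamma\in\Gamma}f_\gamma(x)\,\gamma,$$
where $(f_\gamma)$ is a smooth, locally finite partition of unity. To get one, take a compactly supported smooth $h\ge0$ whose $\Gamma$-translates have positive sum, and divide the translates by this sum. We give $\mathbb R\Gamma$ the $\ell^1$ norm, so that $|F(x)|_1=1$.

\begin{lemma}\label{smoothing}
Suppose that for every $\varepsilon>0$ there is a partition $F$ such that each tangent space of $X$ has an orthonormal basis $u_1,\dots,u_n$ with
$$|dF(u_1)|_1\cdots|dF(u_n)|_1\le\varepsilon.$$
Then $\|M\|=0$.
\end{lemma}
\begin{proof}
Choose a singular simplex $\langle\gamma_0,\dots,\gamma_k\rangle$ in $X$ for each tuple of elements of $\Gamma$, equivariantly and compatibly with faces. This is possible by induction on $k$, because $X$ is contractible and $\Gamma$ acts freely on tuples. For a smooth $k$-simplex $\tau$, define the finite sum
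$$\Phi(\tau)=\sum_{\gamma_0,\dots,\gamma_k}\Big(\int_\tau f_{\gamma_0}\,df_{\gamma_1}\wedge\dots\wedge df_{\gamma_k}\Big)\langle\gamma_0,\dots,\gamma_k\rangle.$$
In $\partial\Phi(\tau)$, the $i$-th faces sum to zero for each $i\ge1$, because $\sum df_\gamma=0$. Using $\sum f_\gamma=1$ and then Stokes' theorem, we are left with
$$\partial\Phi(\tau)=\sum_{\gamma_1,\dots,\gamma_k}\Big(\int_\tau df_{\gamma_1}\wedge\dots\wedge df_{\gamma_k}\Big)\langle\gamma_1,\dots,\gamma_k\rangle=\Phi(\partial\tau).$$
Also $\Phi$ is equivariant and $\Phi(x)=\sum f_\gamma(x)\langle\gamma\rangle$, so Lemma \ref{chain} applies.

Expanding the determinant, we have at every point
$$\sum_{\gamma_0,\dots,\gamma_n}f_{\gamma_0}\,\big|\det\big(df_{\gamma_i}(u_j)\big)_{i,j=1}^n\big|\le n!\prod_{j=1}^n|dF(u_j)|_1\le n!\,\varepsilon.$$
Hence $|\Phi(\tau)|_1\le n!\,\varepsilon\Vol(\tau)$ for every smooth $n$-simplex $\tau$. Fix a smooth fundamental cycle $z=\sum a_j\tau_j$ of $M$. Then
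$$\|M\|\le|\Phi(z)|_1\le n!\,\varepsilon\sum|a_j|\Vol(\tau_j),$$
and $\varepsilon$ is arbitrary.
\end{proof}

\begin{prop}\label{vanish}
If $X$ is contractible and $\mathfrak g$ has a nonzero abelian ideal $V$, then $\|M\|=0$.
\end{prop}
\begin{proof}
Fix $o\in X$, with stabilizer $K$. Since $G$ is connected, $V$ is invariant under $\Ad G$. If the normal subgroup $e^V$ fixed $o$, it would fix every point, contrary to effectiveness. So we can choose $\xi_1\in V$ and $\xi_2,\dots,\xi_n\in\mathfrak g$ such that the curves $s\mapsto e^{s\xi_i}o$ have orthonormal initial velocities. For any $g\in G$, the initial velocities $u_i$ of the curves $s\mapsto ge^{s\xi_i}o$ then form an orthonormal basis at $go$.

Fix a partition $F$. As $M$ is compact, there is a constant $L$ with $|dF(u)|_1\le L$ for all unit vectors $u$. As $K$ is compact, $V$ carries a smooth, compactly supported, $\Ad K$-invariant probability density $\rho$. For $t>0$ put
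\begin{equation}\label{average}
F_t(go)=\int_V F(ge^{tv}o)\,\rho(v)\,dv.
\end{equation}
This depends only on $go$, because $ke^{tv}o=e^{t\Ad(k)v}o$ for $k\in K$. The map $F_t$ is smooth and $\Gamma$-equivariant, and its coefficients are non-negative with sum $1$. They are locally finite since $\rho$ has compact support. So $F_t$ is a partition.

We first differentiate along $u_1$. Since $V$ is abelian, a translation of the variable gives
$$F_t(ge^{s\xi_1}o)=\int_V F(ge^{tv}o)\,\rho\Big(v-\frac st\,\xi_1\Big)\,dv.$$
Therefore
\begin{equation}\label{small}
|dF_t(u_1)|_1\le\frac1t\int_V|\partial_{\xi_1}\rho|\,dv.
\end{equation}

Now fix $i\ge2$, and let $A_s=\Ad(e^{s\xi_i})|_V$. Then $e^{s\xi_i}e^{tv}=e^{tA_sv}e^{s\xi_i}$, and a linear change of variable gives
$$F_t(ge^{s\xi_i}o)=\int_V F(ge^{tv}e^{s\xi_i}o)\,\rho_s(v)\,dv,\qquad \rho_s=\frac{\rho\circ A_s^{-1}}{\det A_s}.$$
The density $\rho_s$ involves neither $t$ nor $g$. The curve $s\mapsto ge^{tv}e^{s\xi_i}o$ has unit initial velocity, because $ge^{tv}$ is an isometry. Therefore
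\begin{equation}\label{bounded}
|dF_t(u_i)|_1\le L+\int_V\big|(\partial_s\rho_s)_{s=0}\big|\,dv.
\end{equation}

By \eqref{small} and \eqref{bounded}, $\prod_i|dF_t(u_i)|_1\le C/t$ with $C$ independent of $t$ and $g$. Lemma \ref{smoothing} finishes the proof.
\end{proof}

\subsection{Straight simplices}
Let $X$ be complete, simply connected and non-positively curved. Fix a smooth non-decreasing function $\chi$ on $[0,1]$ which vanishes near $0$ and has $\chi(1)=1$. The {\it straight simplex} $[x_0]$ is the point $x_0$. Inductively, $[x_0,\dots,x_k]$ is the geodesic cone from $x_0$ over $\tau=[x_1,\dots,x_k]$, given in barycentric coordinates by
$$(1-\lambda,\lambda q)\longmapsto\exp_{x_0}\big(\chi(\lambda)\exp_{x_0}^{-1}\tau(q)\big),\qquad q\in\Delta^{k-1},\ \lambda\in[0,1].$$
The function $\chi$ serves only to make the cone smooth at its vertex. The construction commutes with faces, with isometries, and with the projections of a Riemannian product.

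\begin{lemma}[Thurston, Inoue--Yano]\label{straight}
If the sectional curvature of $X$ is at most $-1$, then a straight simplex of dimension $k\ge2$ has volume at most $\pi$.
\end{lemma}
\begin{proof}
Let $r$ be the distance from $x_0$. Along a unit speed geodesic from $x_0$, a normal Jacobi field with $J(0)=0$ satisfies, by Rauch comparison,
$$|J(a)|\le\frac{\sinh a}{\sinh r}\,|J(r)|\le e^{a-r}|J(r)|,\qquad 0<a\le r.$$
We have $\int_0^re^{(k-1)(a-r)}\,da\le1$. Integrating along the rays of the cone, we see that its volume is at most the volume of its base, even when the tangent vectors of the base are replaced by their components orthogonal to $\nabla r$. By induction it remains to treat $k=2$.

A triangle with collinear vertices has area zero. Otherwise, parametrize the base $c$ by arc length, and let $\theta\in(0,\pi)$ be the angle between $c'$ and $\nabla r$. Then $(r\circ c)'=\cos\theta$, and Hessian comparison gives $(r\circ c)''\ge\coth r\,\sin^2\theta\ge\sin^2\theta$. Hence $\sin\theta\le-\theta'$, and the area is at most $\int\sin\theta\,ds\le\pi$.
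\end{proof}

\subsection{Proof of Theorem \ref{main}}
We take the three families in turn.

\medskip
\noindent{\bf 1. Family (A).}
Let $S$ replace each singular simplex of $X$ by the straight simplex with the same vertices. For a closed form $\omega$ on $M$, Lemma \ref{chain} shows that
$$c_\omega(\tau)=\int_{S\tau}\omega$$
is a singular cocycle in the de Rham class of $\omega$.

For $\mathbb H^4$ and $\mathbb H^2(\mathbb C)$, scale the metric to have curvature at most $-1$, and put $c=c_\omega$ with $\omega$ the volume form. By Lemma \ref{straight}, $|c|\le\pi$ on every simplex.

For $\mathbb H^2\times\mathbb H^2$, the area forms $\omega_1,\omega_2$ of the factors descend to $M$, since $G$ is connected. Straight triangles project to straight triangles, so $|c_{\omega_i}|\le\pi$. The cocycle $c=c_{\omega_1}\cup c_{\omega_2}$ represents the volume form $\omega_1\wedge\omega_2$, and $|c|\le\pi^2$ on every simplex.

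In all three cases, every fundamental cycle $z$ satisfies $\Vol(M)=c(z)\le\pi^2|z|_1$. So $\|M\|>0$.

\medskip
\noindent{\bf 2. Family (B).}
Proposition \ref{vanish} gives $\|M\|=0$.

\medskip
\noindent{\bf 3. Family (C).}
It suffices to find a finite cover of $M$ with a self-map of degree at least two. Spheres and products with a sphere have such maps. So does $\mathbb P^2(\mathbb C)$, by squaring the homogeneous coordinates. This settles the three compact geometries.

Let $X=S^3\times\mathbb E$. As $M$ is compact, $\Gamma\subset SO(4)\times\mathbb R$ contains an element $(R,\ell)$ with $\ell\ne0$. The quotient of $X$ by this element is the mapping torus of $R$, which is $S^3\times S^1$ because $SO(4)$ is connected. It is a compact, hence finite, cover of $M$.

Finally let $X=S^2\times Y$, with $Y=\mathbb E^2$ or $\mathbb H^2$. The group $\Gamma\subset SO(3)\times\operatorname{Isom}^+(Y)$ acts properly on $Y$, because $S^2$ is compact. It acts freely on $Y$, because it acts freely on $X$ and every rotation of $S^2$ has a fixed point. So $M$ is an $S^2$-bundle with structure group $SO(3)$ over a closed oriented surface $B=Y/\Gamma$ of positive genus. Such bundles are classified by $w_2\in H^2(B;\mathbb Z_2)$, and this class pulls back to zero on a connected double cover $B'$ of $B$. Thus $S^2\times B'$ is a double cover of $M$. \qed

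\begin{remark}
Proposition \ref{vanish} applies in every dimension, to every contractible geometry whose group is not semisimple. On the other hand, it does not produce the circle actions of \cite{Z} or the $\mathcal F$-structures of \cite{SS}, which carry more information than Theorem \ref{main}.
\end{remark}

\end{document}
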